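\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amscd,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\DCoh}{DCoh}
\DeclareMathOperator{\DQcoh}{DQcoh}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\gr}{gr}
\newcommand{\OO}{\mathcal O}
\newcommand{\XX}{\mathcal X}
\newcommand{\YY}{\mathcal Y}
\newcommand{\WW}{\mathcal W}
\newcommand{\NN}{\mathcal N}
\newcommand{\fC}{\mathfrak C}
\newcommand{\fD}{\mathfrak D}
\newcommand{\DD}{\mathbb D}
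\newcommand{\ZZ}{\mathbb Z}
\newcommand{\tX}{\widetilde X}
\newcommand{\RG}{\mathbf R\Gamma_+}
\newcommand{\ol}{\overline}

\title[Matrix factorizations on arbitrary blowing-ups]
{Matrix factorizations on blowing-ups of singular schemes along
arbitrary centers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lunts and Schn\"urer decomposed the category of matrix factorizations on
the blowing-up of a regular scheme along a regular center. We give a
blow-up formula for singular schemes and arbitrary centers. The normal cone
need not be Gorenstein or Cohen--Macaulay. The category of the base is
replaced by an explicit Verdier quotient of the category of filtered
factorizations. If pull-back from the center to the normal cone preserves
boundedness, for instance if the center is regular, the formula is a
semi-orthogonal decomposition. In general it is a statement about Verdier
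quotients, with an error term that we compute.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a separated Noetherian scheme of finite Krull dimension with
enough vector bundles, such as any quasi-projective scheme over a field, and
let $W\in\Gamma(X,\OO_X)$. A coherent factorization of $W$ is a
$\ZZ_2$-graded coherent sheaf with an odd endomorphism whose square is $W$.
Dividing the homotopy category of these objects by the totalizations of
short exact sequences gives a triangulated category $\DCoh(X,W)$. For $X$
regular over a field it is the category $\mathbf{MF}(X,W)$ of matrix
factorizations \cite[Thm.~2.9]{LS}.

Let $Y\subset X$ be a closed subscheme with ideal $I$. We assume that $Y$
has a dualizing complex, which is automatic if $Y$ is regular or of finite
type over a field. The blowing-up and its exceptional divisor form a square
\[
\begin{CD}
E @>j>> \tX\\
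@VpVV @VV{\pi}V\\
Y @>>> X.
\end{CD}
\]
Put $s_l=j_*(\OO_E(l)\otimes p^*(-))$; all functors are derived. If $X$ and
$Y$ are regular and the codimension is $r\ge2$, Lunts and Schn\"urer
\cite[Thm.~3.5]{LS} decompose $\mathbf{MF}(\tX,W)$ into the images of
$s_{1-r},\dots,s_{-1}$ and $\pi^*$. We remove both regularity assumptions.

We need substitutes for the codimension and for the category of the base.
Let $G=\bigoplus_{n\ge0}I^n/I^{n+1}$ and fix an integer $r$ such that
\begin{equation}\label{eq:r}
 G_n\to p_*\OO_E(n)\quad\text{is a quasi-isomorphism for all }n>-r.
\end{equation}
Such integers always exist. The largest one may be negative; for a regular
immersion it is the codimension. Let $\fC$ and $\fD$ be the quotients by
$\mathbb G_m$ of the normal cone and of the deformation to the normal cone.
Sheaves on $\fD$ are graded modules over the extended Rees algebra, and we
think of them as filtered sheaves on $X$. There are morphisms
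\[
 Y\xleftarrow{\ q\ }\fC\xrightarrow{\ i\ }\fD .
\]
Let $\YY$ consist of the bounded complexes $F$ of coherent factorizations on
$Y$ for which $q^*F$ is bounded, and let $\DCoh_q(Y,W)$ be its image in
$\DCoh(Y,W)$. It contains all locally free factorizations. Writing $\DD$ for
Grothendieck duality, we define
\begin{equation}\label{eq:X}
 \XX=\DCoh(\fD,W)\big/
 \big\langle\, i_*(q^*F)(m),\ i_*(\DD q^*F)(n)\ :\
 F\in\YY,\ m\ge0,\ n<r\,\big\rangle .
\end{equation}
The result is simplest under the condition
\begin{enumerate}
\item[(T)] $q^*$ preserves boundedness of complexes with coherent cohomology.
\end{enumerate}
It holds for every $X$ if $Y$ is regular, and also if $X$ is normally flat
along $Y$. For $r\ge1$ it says exactly that the functors $s_l$ preserve
boundedness (Remark~\ref{r:T}).

\begin{theorem}[see Theorem~\ref{t:main}]\label{t:intro1}
Assume {\rm(T)}. If $r\ge1$, the functors $s_0,\dots,s_{r-2}$ are full and
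faithful, and their images fit into a semi-orthogonal decomposition
\[
 \DCoh(\tX,W)=\big\langle \XX,\ \DCoh(Y,W)_0,\dots,\DCoh(Y,W)_{r-2}\big\rangle .
\]
If $r\le1$, there is a semi-orthogonal decomposition
\[
 \XX=\big\langle \underbrace{\DCoh(Y,W),\dots,\DCoh(Y,W)}_{1-r},\
 \DCoh(\tX,W)\big\rangle .
\]
Forgetting the filtration is a Verdier localization $\XX\to\DCoh(X,W)$. It
is an equivalence if $Y\subset X$ is a regular immersion of codimension $r$.
\end{theorem}

Without (T) the coherent category of the center can be too large to embed
(Example~\ref{e:minors}). The formula then takes the following form.

\begin{theorem}[see Theorems~\ref{t:main} and~\ref{t:big}]\label{t:intro2}
Let $Y$ be arbitrary. Then $\XX$ is the union of full triangulated
subcategories $\XX_0\subset\XX_1\subset\cdots$, and each $\XX_{m+1}/\XX_m$
is equivalent to $\DCoh(Y,W)/\DCoh_q(Y,W)$ or to its opposite. If $r\le1$,
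the second decomposition above holds for $\XX_0$. If $r\ge1$, then
\[
 \DCoh(\tX,W)\big/\big\langle\DCoh_q(Y,W)_0,\dots,\DCoh_q(Y,W)_{r-2}
 \big\rangle\ \simeq\ \XX_0 ,
\]
and the category $\DQcoh(\tX,W)$ of quasi-coherent factorizations has
$\DQcoh(X,W)$ and $r-1$ copies of $\DQcoh(Y,W)$ among the components of a
semi-orthogonal decomposition.
\end{theorem}

We prove both theorems for any finitely generated filtration in place of the
powers of $I$, so weighted blowing-ups are included. The proofs also apply
to $D^b(\Coh)$.

For coherent sheaves the blow-up formula is due to Orlov \cite{O1}. It has
been extended to regular immersions of stacks \cite{BS}, to Koszul-regular
weighted centers \cite{Li}, and to suitable determinantal centers
\cite{JL,J}. When $\tX$ is a resolution of a singular variety, Kuznetsov
\cite{Ku} splits off components supported on $E$ and defines the rest as an
orthogonal; our semi-orthogonality computations are of that kind. Gluings of
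$\tX$ with copies of $Y$, as in our case $r\le0$, were introduced by
Kuznetsov and Lunts \cite{KL} and by Kaledin and Kuznetsov \cite{KK}. Efimov
\cite{Ef} proved localization theorems for such gluings, also for
factorizations, and for $\pi_*$ under a vanishing condition like
\eqref{eq:r}, with a description of the kernel. Our assertions about the
functor $\XX\to\DCoh(X,W)$ overlap with his. What we add is the
identification of the remaining component by the single formula
\eqref{eq:X}, which does not mention $\tX$, for all normal cones and all
centers.

The method comes from Orlov's theorem on graded Gorenstein rings \cite{O2}
(see also \cite{BuS}) and from the windows of \cite{HL,BFK}, in the form
given by Yeung \cite{Y1} for singular cobordisms. Orlov divides by all twists
of the structure sheaf of a cone. We divide by one half of these and by the
complementary half of their duals, and this is why no Gorenstein hypothesis
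is needed.

Section~\ref{s:found} contains the foundations. The theorems are proved in
Section~\ref{s:sod}, which ends with applications and a question that we
leave open. As in \cite[App.~A]{LS}, there are no morphisms from right to
left in a semi-orthogonal sequence.

\section{Categories of filtered factorizations}\label{s:found}

\subsection{The spaces and their categories}

Let $(I_n)_{n\in\ZZ}$ be a descending sequence of ideals of $\OO_X$ such
that $I_n=\OO_X$ for $n\le0$, $I_mI_n\subset I_{m+n}$, and
$\bigoplus_{n\ge0}I_n$ is a finitely generated $\OO_X$-algebra. Let
$Y=V(I_1)$ and fix a dualizing complex $\omega_Y$. Put
\[
 A=\bigoplus_{n\in\ZZ}I_nt^n,\qquad u=t^{-1},\qquad
 G=A/uA=\bigoplus_{n\ge0}I_n/I_{n+1},
\]
and $\fD=[\Spec A/\mathbb G_m]$, $\fC=[\Spec G/\mathbb G_m]$. We call the
grading the \emph{weight} and set $M(m)_n=M_{m+n}$. For a complex, $M_n=0$
means that $M_n$ is acyclic.

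The open substack $\{u\ne0\}$ of $\fD$ is $X$. Let $\iota\colon\tX\to\fD$ be
the complement of $V(A_{>0})$, and let $E=\tX\cap\fC$. The morphisms
$i,q,j,p,\pi$ are as in the introduction. For $I_n=I^n$ we get the usual
blowing-up.

Let $Z$ be any of these spaces. Quasi-coherent factorizations on $Z$ are the
$\ZZ_2$-graded quasi-coherent modules over $\OO_Z[\delta]/(\delta^2-W)$, with
$\delta$ odd. They form a locally Noetherian Grothendieck category. Let
$D(Z)$ be the bounded derived category of its coherent objects, viewed inside
the derived category of all objects. As the algebra is free over $\OO_Z$, the
usual derived functors and adjunctions exist and commute with forgetting
$\delta$.

\subsection{Totalization}\label{s:tot}

We work with $D(Z)$ and pass to $\DCoh(Z,W)$ afterwards, as in
\cite[App.~A]{Ef}. Let $\Pi$ exchange the two components of a factorization
and change the sign of $\delta$. A $\ZZ_2$-graded sheaf $N$ has an
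\emph{induced} factorization $LN=\OO_Z[\delta]/(\delta^2-W)\otimes N$. For a
factorization $M$ there is a functorial exact sequence
\begin{equation}\label{eq:ses}
 0\to\Pi M\to LM\to M\to0 ,
\end{equation}
which splits if we forget $\delta$. With $\Sigma=\Pi[-1]$, it gives a natural
morphism $\theta_M\colon\Sigma M\to M$ in $D(Z)$.

\begin{lemma}\label{l:tot}
Totalization identifies $\DCoh(Z,W)$ with the quotient of $D(Z)$ by the thick
subcategory $\mathcal J$ generated by the induced factorizations. Moreover
\[
 \Hom_{\DCoh(Z,W)}(M,N)=\varinjlim_m\Hom_{D(Z)}(\Sigma^mM,N),
\]
where the transition maps are given by $\theta_{\Sigma^mM}$.
\end{lemma}

\begin{proof}
Call a sequence of coherent factorizations split if it is split exact after
forgetting $\delta$. This defines a Frobenius category. Its projectives are
the summands of induced objects, and its stable category is the homotopy
category of factorizations. The stable category of a Frobenius category is
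its bounded derived category modulo bounded complexes of projectives
\cite{KV}. Here the inverse equivalence is totalization. Dividing both sides
by the bounded exact complexes gives the first claim.

Let $\theta^m_M\colon\Sigma^mM\to M$ be the composite. Its cone lies in
$\mathcal J$. If $M$ is a shift of an induced object, \eqref{eq:ses} has a
section commuting with $\delta$, so $\theta_M=0$. By naturality, the objects
$K$ with $\theta_K^m=0$ for large $m$ are closed under extensions and
summands. They therefore include $\mathcal J$. By naturality again, any
morphism from $M$ to an object of $\mathcal J$ is killed by some
$\theta_M^m$. So some $\theta_M^m$ lifts along any given $M'\to M$ with cone
in $\mathcal J$, and the colimit maps onto the left-hand side. A morphism
that vanishes in the quotient factors through $\mathcal J$ and is killed by
a power of $\theta$. This gives injectivity.
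\end{proof}

For a $\Pi$-stable full triangulated subcategory $\mathcal V\subset D(Z)$,
let $\ol{\mathcal V}$ be its essential image in $\DCoh(Z,W)$. We use the
following consequences of the lemma without further comment.
\begin{itemize}
\item The full subcategory $\ol{\mathcal V}$ is triangulated. Orthogonality
relations and semi-orthogonal decompositions among $\Pi$-stable subcategories
pass to their images.
\item An equivalence between such subcategories that commutes with $\Pi$ and
$\theta$ induces an equivalence of their images.
\end{itemize}
Direct and inverse images, local cohomology and weight components commute
with $\Pi$ and $\theta$. Indeed, they are computed componentwise on
resolutions, and so preserve \eqref{eq:ses}.

\subsection{Derived functors and duality}

Since $\fC$ is the Cartier divisor $\{u=0\}$, we have $i^!=i^*(-1)[-1]$. The
adjunction morphisms fit into triangles
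\begin{equation}\label{eq:div}
\begin{gathered}
 M(1)\xrightarrow{u}M\to i_*i^*M,\\
 N(1)[1]\to i^*i_*N\to N,\qquad N\to i^!i_*N\to N(-1)[-1].
\end{gathered}
\end{equation}
Local cohomology along $V(A_{>0})$ is defined by the triangle
$\RG M\to M\to\iota_*\iota^*M$, and in the same way on $\fC$. It is computed
by a finite \v Cech complex and commutes with $i^*$. For $M$ in $D(\fD)$ or
$D(\fC)$, Serre's theorems say that $(\RG M)_n$ has coherent cohomology and
vanishes for $n\gg0$. Condition \eqref{eq:r} reads
\begin{equation}\label{eq:index}
 (\RG G)_n=0\quad\text{for }n>-r .
\end{equation}
We fix such an $r$ from now on.

Write $G$ as a quotient of $S=\Sym\mathcal E$, where $\mathcal E$ is a graded
vector bundle on $Y$ with positive weights. Put
\[
 \omega_{\fC}=\mathbf R\mathcal Hom_S\big(G,\,
 S\otimes\det\mathcal E\otimes\omega_Y[\operatorname{rk}\mathcal E]\big).
\]
Dualizing both components of a factorization and transposing $\delta$ defines
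involutive anti-equivalences $\DD$ of $D(Y)$ and $D(\fC)$. They commute with
$\Pi$ and preserve $\mathcal J$. Graded local duality
(cf.~\cite[3.6.19]{BH}, \cite{Y2}) gives
\begin{equation}\label{eq:dual}
 (\DD N)_{-n}\cong\DD\big((\RG N)_n\big)\qquad\text{for }N\in D(\fC).
\end{equation}
The morphism comes from the residue map of $S$. To see that it is invertible,
one works locally and resolves $N$ by free $S$-modules. This reduces the
claim to the local cohomology of a polynomial ring.

\subsection{Windows}

\begin{definition}
Define functors $\gr_n,\gamma_n\colon D(\fD)\to D(Y)$ by
\[
 \gr_nM=(i^*M)_n,\qquad \gamma_nM=(\RG i^*M)_n=\gr_n\RG M .
\]
For $a,b\in\ZZ$ let $\WW_{a,b}\subset D(\fD)$ be the full subcategory given
by $\gr_nM=0$ for $n<a$ and $\gamma_nM=0$ for $n\ge b$.
\end{definition}

Every object lies in $\WW_{a,b}$ for $a\ll0\ll b$. Viewed on $X$, the complex
$\gr_nM$ is the cone of $u\colon M_{n+1}\to M_n$. Applying this to $\RG M$
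and using Serre vanishing, we get
\begin{equation}\label{eq:gamma}
 \gamma_nM=0\text{ for all }n\ge b\iff(\RG M)_n=0\text{ for all }n\ge b .
\end{equation}

\begin{lemma}\label{l:weights}
Let $M,N$ be bounded complexes of quasi-coherent factorizations on $\fD$ with
$\gr_nM=0$ for $n<a$.
\begin{enumerate}[label=\rm(\alph*)]
\item If $N_n=0$ for $n\ge a$, then $\Hom(M,N)=0$.
\item If $N_n=0$ for $n>a$, then
$\gr_a\colon\Hom(M,N)\to\Hom(\gr_aM,\gr_aN)$ is bijective.
\end{enumerate}
\end{lemma}

\begin{proof}
Twisting, we may take $a=0$. Write $n^+=\max(n,0)$. For a graded $A$-module
$M$ put $(\sigma M)_n=M_{n^+}$. Let $ft^m\in A$ act from weight $n$ to weight
$n+m$ as $ft^{(n+m)^+-n^+}$ acts on $M$. This element lies in $A$ because its
exponent is at most $m^+$. The functor $\sigma$ is exact. The maps
$u^{n^+-n}$ define a natural morphism $\epsilon_M\colon\sigma M\to M$, which
is bijective in weights $\ge0$. It is a quasi-isomorphism exactly when
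$\gr_nM=0$ for all $n<0$.

(a) We have $\sigma N=0$. So any $f\colon M\to N$ satisfies
$f\epsilon_M=\epsilon_N\sigma(f)=0$, and $f=0$.

(b) Part (a) applies to all shifts of $N(1)$. The first triangle in
\eqref{eq:div} therefore gives $\Hom(M,N)=\Hom(i^*M,i^*N)$. Here $i^*M$ has
weights $\ge0$ and $i^*N$ has weights $\le0$. The inclusion of $G$-modules of
weights $\ge0$ into all graded $G$-modules has the exact right adjoint
$(-)_{\ge0}$. The inclusion of $\OO_Y$-modules, placed in weight $0$, into
modules of weights $\ge0$ has the exact left adjoint $(-)_0$. These two
adjunctions pass to derived categories and identify $\Hom(i^*M,i^*N)$ with
$\Hom((i^*M)_0,(i^*N)_0)$.
\end{proof}

We have $A/A_{>0}A=\OO_Y[u]$. For $F\in D(Y)$ put
$T_nF=F\otimes_{\OO_Y}\OO_Y[u](-n)$. This object has weights $\le n$, it
satisfies $\RG T_nF=T_nF$, and $i^*T_nF$ is $F$ placed in weight $n$. Hence
$T_nF\in\WW_{n,n+1}$ and $\gr_nT_n=\gamma_nT_n=\mathrm{id}$.

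Part (a) of the next statement is a version of Yeung's weight truncation
theorem \cite{Y1}. For part (b), compare \cite{KK}.

\begin{proposition}\label{p:window}
\leavevmode
\begin{enumerate}[label=\rm(\alph*)]
\item Restriction $\iota^*\colon\WW_{a,a}\to D(\tX)$ is an equivalence.
\item The functors $T_n$ are full and faithful. For $a\le b$ there are
semi-orthogonal decompositions
\[
 \WW_{a-1,b}=\langle T_{a-1}D(Y),\WW_{a,b}\rangle,\qquad
 \WW_{a,b+1}=\langle\WW_{a,b},T_bD(Y)\rangle .
\]
The projections to $D(Y)$ are $\gr_{a-1}$ and $\gamma_b$, respectively.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Take $a=0$. For $M,N\in\WW_{0,0}$, Lemma~\ref{l:weights}(a) and
\eqref{eq:gamma} show that $M$ has no nonzero morphism to a shift of $\RG N$.
Thus $\Hom(M,N)=\Hom(\iota^*M,\iota^*N)$.

The bounded derived category of a Serre quotient is the corresponding Verdier
quotient \cite[Thm.~3.2]{Mi}. So each object of $D(\tX)$ is $\iota^*N$ for
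some $N\in D(\fD)$. Put $M=\sigma\iota_*\iota^*N$ and consider the triangle
\[
 \sigma\RG N\to\sigma N\to M .
\]
The cohomology of the first term is generated by finitely many coherent
weight components. The cohomology of the second is generated by
$H^*(N)_{\ge0}$, which is finite over $A_{\ge0}$. So $M\in D(\fD)$, and
$\gr_nM=0$ for $n<0$ by construction. The cone $C$ of
$\epsilon\colon M\to\iota_*\iota^*N$ has negative weights, so $\iota^*C=0$.
It follows that $\iota^*M\cong\iota^*N$ and $\RG M\cong C[-1]$. By
\eqref{eq:gamma}, $M\in\WW_{0,0}$.

(b) For $M\in\WW_{a-1,b}$, Lemma~\ref{l:weights}(b) gives
$\Hom(M,T_{a-1}F)=\Hom(\gr_{a-1}M,F)$. So $T_{a-1}$ is a full and faithful
right adjoint of $\gr_{a-1}\colon\WW_{a-1,b}\to D(Y)$, whose kernel is
$\WW_{a,b}$. For $M\in\WW_{a,b+1}$ the same lemma and \eqref{eq:gamma} give
\[
 \Hom(T_bF,M)=\Hom(T_bF,\RG M)=\Hom(F,\gamma_bM).
\]
So $T_b$ is a full and faithful left adjoint of $\gamma_b$ on $\WW_{a,b+1}$,
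and the kernel is again $\WW_{a,b}$.
\end{proof}

\section{Semi-orthogonal decompositions arising from normal cones and
blowing-ups}\label{s:sod}

\subsection{Normal cones}

Recall that $\YY\subset D(Y)$ consists of the $F$ with $q^*F$ bounded. It is
thick and $\Pi$-stable. Define
\begin{align*}
 \Phi_n&\colon\YY\to D(\fD), & \Phi_nF&=i_*(q^*F)(-n-1)[-1],\\
 \Psi_n&\colon\DD\YY\to D(\fD), & \Psi_nF&=i_*(\DD q^*\DD F)(-n).
\end{align*}

\begin{lemma}\label{l:phipsi}
For $M\in D(\fD)$ there are natural isomorphisms
\[
 \Hom(\Phi_nF,M)=\Hom(F,\gr_nM),\qquad\Hom(M,\Psi_nF)=\Hom(\gamma_nM,F).
\]
The resulting morphisms $F\to\gr_n\Phi_nF$ and $\gamma_n\Psi_nF\to F$ are
invertible, so $\Phi_n$ and $\Psi_n$ are full and faithful. Moreover
\[
 \Phi_nF\in\WW_{n,\,n+2-r},\qquad\Psi_nF\in\WW_{n+r-1,\,n+1}.
\]
\end{lemma}

\begin{proof}
The first isomorphism follows from $i^!=i^*(-1)[-1]$. For the second,
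\eqref{eq:dual} gives
\[
 \Hom(M,\Psi_nF)=\Hom\big((q^*\DD F)(n),\DD i^*M\big)
 =\Hom\big(\DD F,(\DD i^*M)_{-n}\big)=\Hom(\gamma_nM,F).
\]
Let $H\in\YY$. Then $q^*H$ has weights $\ge0$, with $H$ in weight $0$. By
\eqref{eq:index}, $\RG q^*H=\RG G\otimes^{\mathbf L}_{\OO_Y}H$ has weights
$\le-r$. By \eqref{eq:dual}, $\DD q^*H$ has weights $\ge r$, and
$\RG\DD q^*H$ has weights $\le0$, with $\DD H$ in weight $0$. Put
$Q=\DD q^*\DD F$ in the case of $\Psi_n$. From \eqref{eq:div} we get triangles
\begin{gather*}
 (q^*F)(-n)\to i^*\Phi_nF\to(q^*F)(-n-1)[-1],\\
 Q(1-n)[1]\to i^*\Psi_nF\to Q(-n).
\end{gather*}
The remaining claims follow by taking weight components of these triangles
and of their local cohomology.
\end{proof}

\begin{proposition}\label{p:strip}
Assume {\rm(T)}, and let $a\le0$ and $b\ge1-r$. Denoting the images of
$\Phi_n$ and $\Psi_n$ by the same symbols, we have
\[
 \WW_{a,b}=\big\langle\Psi_{b-1},\dots,\Psi_{1-r},\ \WW_{0,1-r},\
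 \Phi_{-1},\dots,\Phi_a\big\rangle .
\]
\end{proposition}

\begin{proof}
Now $\YY=\DD\YY=D(Y)$. If $(a,b)\ne(0,1-r)$, then $b-a\ge2-r$. By
Lemma~\ref{l:phipsi}, $\Phi_a$ and $\Psi_{b-1}$ take values in $\WW_{a,b}$.
They are full and faithful, and they are left adjoint to $\gr_a$ and right
adjoint to $\gamma_{b-1}$, respectively. Hence
\[
 \WW_{a,b}=\langle\WW_{a+1,b},\Phi_a\rangle
 =\langle\Psi_{b-1},\WW_{a,b-1}\rangle .
\]
Use the first equality as long as $a<0$, and then the second as long as
$b>1-r$.
\end{proof}

\subsection{Blowing-ups}

In the present notation, \eqref{eq:X} says that $\XX=\DCoh(\fD,W)/\NN$, where
$\NN$ is the triangulated subcategory generated by the $\Phi_nF$ with $n<0$
and the $\Psi_nF$ with $n\ge1-r$. Note that
\[
 s_l=\iota^*\Phi_{-l-1}[1].\qquad\text{We also put}\qquad
 s'_l=\iota^*\Psi_{-l-r}.
\]
We mark the image of $s_l$ by an index $l$, and that of $s'_l$ by an index
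and a prime.

\begin{theorem}\label{t:main}
There are full triangulated subcategories $\XX_0\subset\XX_1\subset\cdots$
with union $\XX$ such that the following hold.
\begin{enumerate}[label=\rm(B\arabic*),series=B]
\item\label{B1} If $r\ge1$, the functors
$s_0,\dots,s_{r-2}\colon\DCoh_q(Y,W)\to\DCoh(\tX,W)$ are full and faithful,
their images form a semi-orthogonal sequence, and
\[
 \DCoh(\tX,W)\big/\big\langle\DCoh_q(Y,W)_0,\dots,\DCoh_q(Y,W)_{r-2}
 \big\rangle\simeq\XX_0 .
\]
\item\label{B2} If $r\le1$, then $\XX_0$ has a semi-orthogonal decomposition
into $1-r$ copies of $\DCoh(Y,W)$ followed by $\DCoh(\tX,W)$.
\item\label{B3} Each $\XX_{m+1}/\XX_m$ is equivalent to
$\DCoh(Y,W)/\DCoh_q(Y,W)$ or to its opposite.
\item\label{B4} Restriction to $X\subset\fD$ induces a Verdier localization
$\rho\colon\XX\to\DCoh(X,W)$.
\end{enumerate}
Assume in addition {\rm(T)}.
\begin{enumerate}[resume*=B]
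\item\label{B5} We have $\XX_0=\XX$. If $r\ge1$, then $\XX$ embeds as an
admissible subcategory in $\DCoh(\tX,W)$, the functors
$s'_{1-r},\dots,s'_{-1}$ are full and faithful, and
\begin{align*}
 \DCoh(\tX,W)&=\big\langle\XX,\DCoh(Y,W)_0,\dots,\DCoh(Y,W)_{r-2}\big\rangle\\
 &=\big\langle\DCoh(Y,W)'_{1-r},\dots,\DCoh(Y,W)'_{-1},\XX\big\rangle .
\end{align*}
This subcategory contains $\pi^*F$ for every locally free factorization $F$,
and $\rho$ is the restriction of $\pi_*$ to it.
\item\label{B6} If $r\ge1$, the kernel of $\rho$ is the thick subcategory
generated by the objects $j_*H$, where $H\in D(E)$ satisfies $p_*(H(n))=0$
for $1-r\le n\le0$.
\item\label{B7} Suppose that $G$ is, locally on $Y$, a polynomial ring in
homogeneous variables whose weights add up to $r$. Then $\rho$ is an
equivalence, and $s_l$ and $s'_l$ have the same image.
\end{enumerate}
\end{theorem}

The main step is the following embedding. For $a\le0$ and $b\ge1-r$, let
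$\NN_{a,b}\subset\NN$ be generated by the $\Phi_nF$ with $a\le n<0$ and the
$\Psi_nF$ with $1-r\le n<b$. By Lemma~\ref{l:phipsi} it is contained in
$\ol\WW_{a,b}$.

\begin{proposition}\label{p:embed}
The functor $\ol\WW_{a,b}/\NN_{a,b}\to\XX$ is full and faithful.
\end{proposition}

\begin{proof}
Let $\mathcal P\subset\DCoh(\fD,W)$ be generated by the $\Phi_nF$ with $n<a$,
and $\mathcal Q$ by the $\Psi_mF$ with $m\ge b$. The adjunctions of
Lemma~\ref{l:phipsi} give
\[
 \Hom(\mathcal P,\ol\WW_{a,b})=0,\qquad\Hom(\ol\WW_{a,b},\mathcal Q)=0 .
\]
They also give $\Hom(\mathcal P,\mathcal Q)=0$, because
$n<a\le0\le m+r-1$ implies $\gr_n\Psi_m=0$. So the triangulated subcategory
generated by these three has a semi-orthogonal decomposition
$\mathcal V=\langle\mathcal Q,\ol\WW_{a,b},\mathcal P\rangle$. Dividing
successively by $\mathcal P$, $\mathcal Q$ and $\NN_{a,b}$ shows that
$\ol\WW_{a,b}/\NN_{a,b}\to\mathcal V/\NN$ is an equivalence. Since
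$\NN\subset\mathcal V$, every roof between objects of $\mathcal V$ lies in
$\mathcal V$. Hence $\mathcal V/\NN\to\XX$ is full and faithful.
\end{proof}

Let $\XX_{a,b}$ be the essential image. Start from
$(a,b)=(\min(0,1-r),\,1-r)$, and alternately decrease $a$ and increase $b$ by
one. We take the resulting categories $\XX_{a,b}$ as
$\XX_0\subset\XX_1\subset\cdots$. Their union is $\XX$, and $a\le b$ at every
step.

\begin{proof}[Proof of \ref{B1}]
Here $\XX_0\simeq\ol\WW_{1-r,1-r}/\NN_{1-r,1-r}$. By
Proposition~\ref{p:window}(a), $\iota^*$ identifies the numerator with
$\DCoh(\tX,W)$. The denominator is generated by the images of
$\Phi_{-1},\dots,\Phi_{1-r}$, which restrict to $s_0,\dots,s_{r-2}$ up to
shift. These functors are full and faithful by Lemma~\ref{l:phipsi}. Their
images are semi-orthogonal because $\gr_m\Phi_n=0$ for $m<n$.
\end{proof}

\begin{proof}[Proof of \ref{B2}]
Here $\XX_0\simeq\ol\WW_{0,1-r}$, since $\NN_{0,1-r}=0$.
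Proposition~\ref{p:window} gives
\[
 \WW_{0,1-r}=\langle T_0D(Y),\dots,T_{-r}D(Y),\WW_{1-r,1-r}\rangle
\]
and identifies the last component with $D(\tX)$.
\end{proof}

\begin{proof}[Proof of \ref{B3}]
By Proposition~\ref{p:embed}, $\XX_{a-1,b}/\XX_{a,b}$ is the quotient of
$\ol\WW_{a-1,b}/\ol\WW_{a,b}$ by the objects $\Phi_{a-1}F$ with $F\in\YY$. By
Proposition~\ref{p:window}(b), $\gr_{a-1}$ identifies
$\ol\WW_{a-1,b}/\ol\WW_{a,b}$ with $\DCoh(Y,W)$, and it sends $\Phi_{a-1}F$ to
$F$. So the quotient is $\DCoh(Y,W)/\ol\YY$. In the same way $\gamma_b$
identifies $\XX_{a,b+1}/\XX_{a,b}$ with $\DCoh(Y,W)/\ol{\DD\YY}$. The functor
$\DD$ is an anti-equivalence between these two quotients.
\end{proof}

\begin{proof}[Proof of \ref{B4}]
Coherent factorizations on $X$ form the Serre quotient of those on $\fD$ by
the ones killed by a power of $u$. The latter are iterated extensions of
factorizations on $\fC$. By \cite[Thm.~3.2]{Mi}, $D(X)$ is the quotient of
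$D(\fD)$ by the thick subcategory generated by $i_*D(\fC)$. Each induced
factorization on $X$ is the restriction of an induced one on $\fD$. So by
Lemma~\ref{l:tot}, $\DCoh(X,W)$ is the quotient of $\DCoh(\fD,W)$ by the
thick subcategory $\mathcal S$ generated by $i_*D(\fC)$. As
$\NN\subset\mathcal S$, we get a Verdier localization $\rho$ with kernel
$\mathcal S/\NN$.
\end{proof}

\begin{proof}[Proof of \ref{B5}]
By Proposition~\ref{p:strip}, each $\XX_{a,b}$ equals $\XX_{0,1-r}$. Hence
$\XX_0=\XX\simeq\ol\WW_{0,1-r}$. Let $r\ge1$. Apply
Proposition~\ref{p:strip} with $(a,b)=(1-r,1-r)$ and with $(a,b)=(0,0)$, and
restrict to $\tX$. This gives the two decompositions. In both, the copy of
$\XX$ is $\iota^*\ol\WW_{0,1-r}$, which is therefore left and right
admissible.

If $F$ is locally free on $X$, then $i^*(A\otimes F)=q^*(F|_Y)$. So
$A\otimes F\in\WW_{0,1-r}$, and its restriction to $\tX$ is $\pi^*F$. Finally
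let $M\in\WW_{0,1-r}$. Then $M|_X=\varinjlim_{n\to-\infty}M_n=M_0$. By
\eqref{eq:gamma} we have $(\RG M)_0=0$, so $M_0=\pi_*\iota^*M$.
\end{proof}

\begin{proof}[Proof of \ref{B6}]
Let $H$ be as stated. By \eqref{eq:div}, $j^*s_lF$ is an extension of shifts
of $(p^*F)(l)$ and $(p^*F)(l+1)$. Hence $\Hom(s_lF,j_*H)=0$ for
$0\le l\le r-2$, and $j_*H$ lies in $\XX$. Also $\pi_*j_*H=0$.

Conversely, the kernel is generated by the objects $i_*N$ with $N\in D(\fC)$.
We modify $N$ without changing the class of $i_*N$ in $\XX$. If the lowest
weight of $N$ is $a\le0$, replace $N$ by the cone of $(q^*N_a)(-a)\to N$.
This raises the lowest weight. So we may assume that $N$ has weights $\ge1$.

Next suppose that the highest weight of $\RG N$ is $b\ge1-r$. By
\eqref{eq:dual}, the lowest weight of $\DD N$ is $-b$; let $F$ be that
component. Dualize $(q^*F)(b)\to\DD N$, and replace $N$ by the fiber of the
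resulting morphism $N\to(\DD q^*F)(-b)$. This lowers $b$. The target has
weights $\ge b+r\ge1$, so $N$ still has weights $\ge1$. All the objects
removed have direct image in $\NN$.

After finitely many steps, $N$ has weights $\ge1$ and $\RG N$ has weights
$\le-r$. Then $i_*N\in\WW_{0,1-r}$ by \eqref{eq:div}, and its restriction to
$\tX$ is $j_*H$ with $H=N|_E$. The complex $p_*(H(n))$ is the cone of
$(\RG N)_n\to N_n$, so it vanishes for $1-r\le n\le0$.
\end{proof}

\begin{proof}[Proof of \ref{B7}]
The morphism $\Spec G\to Y$ is smooth, and its relative canonical module is
generated in weight $r$. Hence
$\DD q^*\DD F\cong q^*(F\otimes\mathcal L)(-r)$ for a shifted line bundle
$\mathcal L$ on $Y$. This proves the claim on $s'_l$. It also shows that
$\NN$ contains $i_*(q^*F)(n)$ for all $F$ and all $n\in\ZZ$.

It remains to see that the objects $(q^*F)(n)$ generate $D(\fC)$. Let
$0\ne N\in D(\fC)$ have lowest weight $a$. The Koszul resolution shows that
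$N\otimes^{\mathbf L}_G\OO_Y$ has only finitely many weights. Its lowest
component is $N_a$. Replacing $N$ by the cone of $(q^*N_a)(-a)\to N$ removes
this component and leaves the others unchanged. After finitely many steps
$N=0$.
\end{proof}

\begin{remark}\label{r:T}
If $r\ge1$, the projection formula gives $(q^*F)_n=p_*((p^*F)(n))$ for all
$n\ge0$. Since $p_*$ has finite amplitude, $q^*F$ is bounded if and only if
$p^*F$ is. So $\YY$ consists exactly of the objects $F$ for which $s_lF$ is
bounded.
\end{remark}

\begin{remark}\label{r:sheaves}
If we use sheaves instead of factorizations and omit Section~\ref{s:tot}, the
same arguments prove Theorem~\ref{t:main} for bounded derived categories of
coherent sheaves.
\end{remark}

\subsection{Quasi-coherent factorizations}

Let $\DQcoh(Z,W)$ be the ind-completion of $\DCoh(Z,W)$, formed with the dg
quotient enhancement. It is the coderived category of quasi-coherent
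factorizations, see \cite{EP} and \cite[\S5]{Ef}. Condition (T) is not
assumed here.

\begin{theorem}\label{t:big}
Let $r\ge1$. Put $f_0=\pi_*$ and $f_l=p_*(\OO_E(-l)\otimes j^*(-))$ for
$1\le l\le r-1$. On the categories $\DQcoh$ these functors have full and
faithful right adjoints $t_l$, and
\[
 \DQcoh(\tX,W)=\big\langle t_0\DQcoh(X,W),\,t_1\DQcoh(Y,W),\dots,
 t_{r-1}\DQcoh(Y,W),\,\mathcal R\big\rangle ,
\]
where $\mathcal R$ is the common kernel of the $f_l$.
\end{theorem}

\begin{proof}
It suffices to show that
\begin{equation}\label{eq:ft}
 f_lt_l\xrightarrow{\sim}\mathrm{id},\qquad f_mt_l=0\quad\text{for }m<l .
\end{equation}
Indeed, the images of the $t_l$ are then left admissible and semi-orthogonal,
so they generate a left admissible subcategory \cite[App.~A]{LS}.

We first work in the ordinary derived categories of quasi-coherent
factorizations. By Brown representability, $\pi_*$ and $p_*$ have right
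adjoints $\pi^\times$ and $p^\times$. So $t_0=\pi^\times$ and
$t_lF=j_*((p^\times F)(l))$. These preserve boundedness below, since the
$f_l$ have finite amplitude. We have $\pi_*\OO_{\tX}=\OO_X$ by
\eqref{eq:index} and \eqref{eq:gamma}, so $\pi_*\pi^\times=\mathrm{id}$ by
the projection formula. Similarly
\[
 \Hom\big(F',p_*((p^\times F)(c))\big)=\Hom\big(F'\otimes p_*\OO_E(-c),F\big).
\]
So $p_*((p^\times F)(c))$ is $F$ for $c=0$ and vanishes for $1\le c\le r-1$.
Together with the triangle for $j^*j_*$, this gives \eqref{eq:ft}.

The ind-completion of $D(Z)$ contains the bounded below derived category of
quasi-coherent factorizations \cite[\S2]{Kr}. Each object of the latter is a
filtered colimit of uniformly bounded below objects of $D(Z)$, so the
continuous extension of $f_l$ agrees with $f_l$ on it. This extension
preserves compact objects, and hence has a continuous right adjoint. On a
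bounded coherent $F$ the adjoint is $t_lF$, because both represent the same
functor on $D(\tX)$. By continuity, \eqref{eq:ft} holds on the
ind-completions.

Finally, $f_l$ commutes with induction and with forgetting $\delta$. Up to
$\Pi$, induction is right adjoint to forgetting $\delta$, so $t_l$ commutes
with induction too. Hence the adjoint pairs and \eqref{eq:ft} descend to the
quotients by the localizing subcategories generated by induced objects. By
Lemma~\ref{l:tot} these quotients are the categories $\DQcoh$.
\end{proof}

\subsection{Applications}

\begin{corollary}
Let $Y\subset X$ be a regular immersion of codimension $r\ge2$, or more
generally let the filtration be as in \ref{B7} with $r\ge2$. Both $X$ and $Y$
may be singular. Then there is a semi-orthogonal decomposition into
admissible subcategories
\[
 \DCoh(\tX,W)=\big\langle\DCoh(Y,W)_{1-r},\dots,\DCoh(Y,W)_{-1},\
 \DCoh(X,W)\big\rangle ,
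\]
where the last embedding is $\pi^*$ on locally free factorizations.
\end{corollary}

\begin{proof}
Conditions (T) and \eqref{eq:index} hold for a polynomial ring. Combine
\ref{B5} and \ref{B7}. The images of the $s_l$ differ by twists. One of them
is the last component of the first decomposition in \ref{B5}, and one is the
first component of the second. So all are admissible.
\end{proof}

If $X$ and $Y$ are regular, every factorization is isomorphic to a locally
free one, and this is \cite[Thm.~3.5]{LS}.

\begin{corollary}\label{c:reg}
Let $X$ and $Y=V(I_1)$ be regular, let the filtration be otherwise arbitrary,
and let $r\ge1$. Then $\pi^*$ is full and faithful and
\[
 \DCoh(\tX,W)=\big\langle\ker\rho,\ \pi^*\DCoh(X,W),\
 \DCoh(Y,W)_0,\dots,\DCoh(Y,W)_{r-2}\big\rangle .
\]
\end{corollary}

\begin{proof}
Objects of $D(X)$ have finite locally free resolutions, so
$F\mapsto A\otimes F$ maps $D(X)$ to $\WW_{0,1-r}$. It is left adjoint to
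$M\mapsto M_0$, with invertible unit. Now use \ref{B5}.
\end{proof}

\begin{example}
Let $X=\mathbb A^d_k$ and $v_1,\dots,v_m\in\ZZ_{>0}^d$. Let $I_n$ be spanned
by the monomials $x^\alpha$ with $v_h\cdot\alpha\ge n$ for all $h$. Then $Y$
is the origin and $A$ is a normal semigroup ring. By \cite[6.3.5]{BH} it is
Cohen--Macaulay, and its canonical module is spanned by the $x^\alpha t^n$
with all $\alpha_e\ge1$ and all $v_h\cdot\alpha>n$. Since
$\omega_G=(\omega_A/u\omega_A)(-1)$, Corollary~\ref{c:reg} applies with
$r=\min_h\,v_h\cdot(1,\dots,1)$. For $m=1$ this is a weighted blowing-up. For
$v_1=(1,3)$ and $v_2=(2,1)$ we get $r=3$, and the cone is not Gorenstein: the
only possible generator $x_1x_2t^2$ of $\omega_A$ does not divide
$x_1^3x_2t^5$.
\end{example}

\begin{example}
Let $X$ be the variety of $a\times b$ matrices of rank at most one, where
$2\le a<b$. Blow up the origin. The normal cone is $X$ itself, which is not
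Gorenstein, and $E=\mathbb P^{a-1}\times\mathbb P^{b-1}$. By the K\"unneth
formula, \eqref{eq:r} holds with $r=b$. So for every $W$ the category
$\mathbf{MF}(\tX,W)$ decomposes into $\XX$ and $b-1$ copies of
$\mathbf{MF}(\Spec k,W(0))$.
\end{example}

\begin{example}\label{e:minors}
Let $X$ be the space of $2\times3$ matrices and $Y$ the locus of rank at most
one. Then $\tX$ is a vector bundle over $\mathbb P^2$, so Ext groups between
bounded complexes on $\tX$ vanish in high degrees. The residue field of the
singular point of $Y$ has nonzero self-extensions over $Y$ in all degrees
$\ge0$. Hence there is no full and faithful exact functor
$D^b(\Coh Y)\to D^b(\Coh\tX)$. Thus (T) cannot be dropped from the sheaf
version of \ref{B5} (Remark~\ref{r:sheaves}), even when $X$ and $\tX$ are
smooth.
\end{example}

In the last example a decomposition is restored by replacing $Y$ with a
resolution \cite{JL}. We do not know whether something similar is always
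possible.

\begin{question}
Let $X$ and $\tX$ be regular, let $Y$ be singular, and let $r\ge3$. Does the
left orthogonal of $\pi^*\DCoh(X,W)$ have a semi-orthogonal decomposition
$\langle\mathcal A_0,\dots,\mathcal A_{r-2}\rangle$ with
$\DCoh_q(Y,W)_l\subset\mathcal A_l$ for all $l$?
\end{question}

\end{document}
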